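\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PPP}{{\mathbb P}^1_k}
\newcommand{\ZZ}{{\mathbb Z}}

\title{Alternating group covers of the affine line\\ from tangents to a hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Muskat and Pries proved Abhyankar's Inertia Conjecture for the alternating group $A_{p+2}$ in odd characteristic $p \equiv 2 \bmod 3$. We give a short elementary proof which works for every odd prime $p$. The covers come from restricting the equation $(y^2+a)(y^p+b)+1=0$ to a tangent line of its branch curve. The proof finds the Galois group directly and does not use higher ramification groups.\\
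2020 MSC: 11G20, 12F12 and 14H30.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and consider a connected Galois cover of $\PPP$ with group $G$ and no branch point other than $\infty$. The affine line has no nontrivial tame covers, so $G$ is {\it quasi-$p$}, that is, generated by its $p$-subgroups. Raynaud \cite{Ray} and Harbater \cite{Har} confirmed Abhyankar's prediction \cite{Ab57} that all quasi-$p$ groups arise in this way.

An inertia group $G_0$ of such a cover has a normal Sylow $p$-subgroup $G_1$ with cyclic quotient. The absence of tame covers also forces the conjugates of $G_1$ to generate $G$. Abhyankar expected no further restriction.

\begin{conjecture}[Inertia Conjecture] \cite[Section 16]{Ab01} \label{IC}
Let $G$ be a finite quasi-$p$ group. Suppose that $G_0 \subset G$ has a normal Sylow $p$-subgroup $G_1$, that $G_0/G_1$ is cyclic, and that $G$ is generated by the conjugates of $G_1$. Then some $G$-Galois cover of $\PPP$ branched only at $\infty$ has $G_0$ as an inertia group.
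\end{conjecture}

Bouw and Pries \cite{BP} settled the cases $A_p$ and ${\rm PSL}_2(\mathbb{F}_p)$ for $p \geq 5$. For odd $p \equiv 2 \bmod 3$, Muskat and Pries \cite[Thm.\ 1.2]{MP} settled $A_{p+2}$, and Das \cite{Das} settled $A_{p+1}$, $A_{p+3}$ and $A_{p+4}$. See \cite{HOPS} for a survey. We give a simpler proof of the theorem of Muskat and Pries, in which the congruence condition plays no role.

\begin{theorem} \label{Tmain}
The Inertia Conjecture holds for $A_{p+2}$ for every odd prime $p$. Thus each subgroup $\ZZ/(p) \rtimes \ZZ/(m)$ of $A_{p+2}$ is an inertia group of some $A_{p+2}$-Galois cover of $\PPP$ branched only at $\infty$.
\end{theorem}

To our knowledge, this was not previously known for general $p \equiv 1 \bmod 3$.

The proof in \cite{MP} uses Abhyankar's trinomial $y^{p+2}-xy^2+1$ and has two substantial inputs. The first is the filtration of higher ramification groups at $\infty$, from which the order $p(p-1)/\gcd(p-1,3)$ of the inertia group is deduced. The second is the Galois group, which is $A_{p+2}$ unless $p=7$. This is quoted from \cite[Section 11]{Ab92}, where it belongs to a series of calculations that draws on the classification of finite simple groups. Later treatments of this and related covers \cite{DK, Das} obtain the filtration from the Riemann-Hurwitz formula. For the Galois groups they cite \cite{Ab92} or a theorem of Jones \cite{Jones} which depends on the classification.

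We need neither input. The equation
$$(y^2+a)(y^p+b)+1=0$$
defines an $S_{p+2}$-cover of the $(a,b)$-plane. It is branched along the hyperbola $ab+1=0$, where the inertia group is generated by a transposition. Restrict this cover to a general tangent line of the hyperbola. The restriction is unramified over the affine line, because the line meets the branch curve only once, with multiplicity two. Its Galois group still contains $A_{p+2}$, because only two tangents pass through a general point of the plane. Its inertia group at $\infty$ is as large as possible, because a difference of two roots has valuation $\frac1p+\frac1{p-1}$.

Several ingredients are borrowed. Slicing a cover of a surface is how Abhyankar found his trinomial \cite[Section 11]{Ab92}, which is the restriction of our equation to the asymptote $a=0$. Comparing two roots is a form of his method of throwing away roots \cite[Section 4]{Ab92}. Passing from a symmetric to an alternating group through a rational double cover of the base goes back to Hilbert. The last step, which shrinks the inertia group by a cyclic pullback, is Abhyankar's Lemma, used as in \cite{MP}.

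The proof of Theorem \ref{Tmain} ends in Section \ref{Sproof}. Section \ref{Sjumps} is a supplement, which recovers the result on upper jumps in \cite[Cor.\ 1.3]{MP} and removes its congruence condition for $A_{p+2}$.

\section{Background}

From now on $p$ is odd and $n=p+2$, so that $5 \leq n<2p$. The letter $K$ denotes an algebraically closed field containing $k$. By a {\it cover of the affine line} we mean a connected cover of the projective line which is unramified away from $\infty$. The Galois group of a polynomial is viewed as a permutation group on its roots.

\subsection{Ramification and specialization}

Let $z$ be a local parameter at a point of ${\mathbb P}^1_K$. For a separable $f \in K(x)[y]$, the inertia groups of the splitting field above that point are the conjugates of the Galois group of $f$ over $K((z))$. We write $v$ for the valuation on an algebraic closure of $K((z))$ with $v(z)=1$. We use the following standard facts; for the first two see \cite[IV]{Serre}.

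\begin{enumerate}
\item[(F1)] If $L/K((z))$ is a finite Galois extension with group $G_0$, then $v(L^*)=|G_0|^{-1}\ZZ$ and $G_0$ has a normal Sylow $p$-subgroup.
\item[(F2)] If $p \nmid r$, the only extension of $K((z))$ of degree $r$ is $K((z^{1/r}))$.
\item[(F3)] The affine line has no cover of degree $2$. Indeed, for a nonconstant squarefree $q \in K[x]$, the field $K(x,\sqrt{q})$ is ramified at the zeros of $q$.
\item[(F4)] (Bertini-Noether \cite[Prop.\ 9.4.3]{FJ}.) Let $P \in K[x,w]$ be irreducible. Then the coefficients of $P$ lie in a finitely generated $k$-algebra $R \subset K$ such that $\rho(P) \in k[x,w]$ is irreducible for every $k$-algebra homomorphism $\rho:R \to k$.
\end{enumerate}

\subsection{Alternating groups}

Both lemmas here are classical. Fix a $p$-cycle $\tau \in A_n$ and let $N$ be the normalizer of $\langle\tau\rangle$ in $A_n$.

\begin{lemma} \label{Lnorm}
For each divisor $m$ of $p-1$, the group $N$ has a unique subgroup $N_m$ of order $pm$, and $N=N_{p-1}$. Any subgroup of $A_n$ with a nontrivial normal $p$-subgroup is conjugate in $A_n$ to some $N_m$.
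\end{lemma}

\begin{proof}
The normalizer of $\langle\tau\rangle$ in $S_n$ is ${\rm AGL}_1(\mathbb{F}_p) \times S_2$. Each element of the first factor extends to an even permutation in exactly one way. Hence $N \simeq {\rm AGL}_1(\mathbb{F}_p)$, and $N/\langle\tau\rangle$ is cyclic of order $p-1$. The last claim holds because $\langle\tau\rangle$ is a Sylow $p$-subgroup of $A_n$.
\end{proof}

\begin{lemma} \label{Lsym}
If a transitive subgroup $\Gamma \subset S_n$ contains a transposition and has order divisible by $p$, then $\Gamma=S_n$.
\end{lemma}

\begin{proof}
Write $i \sim j$ if $i=j$ or $(i\ j) \in \Gamma$. This equivalence relation is preserved by $\Gamma$, so its classes have a common size $e \geq 2$. There are at most $n/2<p$ classes, so an element of order $p$ stabilizes each of them. Thus $e \geq p>n/2$. So there is only one class, and $\Gamma$ contains all transpositions.
\end{proof}

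\section{Local Galois groups}

\begin{notation}
For $a,b$ in a field of characteristic $p$, let $c=ab+1$ and
$$g(y)=(y^2+a)(y^p+b)+1=y^{p+2}+ay^p+by^2+c.$$
\end{notation}

We have $g'(y)=2y(y^p+b)$, and $g(y)=1$ when $y^p+b=0$. So only $0$ can be a multiple root, and $g$ is separable if $c \neq 0$. If $c=0$, then $b \neq 0$, so $g$ has a double root at $0$ and $p$ simple nonzero roots.

\begin{lemma} \label{Lfinite}
Suppose $a,b \in K[[z]]$ and $c \neq 0$. The Galois group of $g$ over $K((z))$ is trivial if $v(c)$ is even, and is generated by a transposition if $v(c)$ is odd.
\end{lemma}

\begin{proof}
If $v(c)=0$, then $g$ is separable modulo $z$, so it splits by Hensel's Lemma. Suppose $v(c)>0$. Then $b(0) \neq 0$, and Hensel's Lemma gives $p$ roots of $g$ which are units in $K[[z]]$. The polynomial $c^{-1}g(\sqrt{c}\,w)$ has integral coefficients and reduces to $b(0)w^2+1$. By Hensel's Lemma again, the other two roots of $g$ lie in $K((z))(\sqrt{c})$ and have valuation $v(c)/2$. So they lie in $K((z))$ exactly when $v(c)$ is even.
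\end{proof}

\begin{lemma} \label{Linfty}
Suppose $a,b \in K((z))$ and $v(a)=v(b)=-1$. Then $p(p-1)$ divides the order of the Galois group of $g$ over $K((z))$.
\end{lemma}

\begin{proof}
The Newton polygon of $g$ has vertices $(0,-2)$, $(p,-1)$ and $(p+2,0)$. So $g$ has $p$ roots of valuation $-1/p$. Let $\alpha \neq \beta$ be two of them. Subtract the equations $\alpha^p+b=-1/(\alpha^2+a)$ and $\beta^p+b=-1/(\beta^2+a)$, and divide by $\alpha-\beta$, to obtain
$$(\alpha-\beta)^{p-1}=\frac{\alpha+\beta}{(\alpha^2+a)(\beta^2+a)}.$$
Each factor of the denominator has valuation $-1$, so
$$(p-1)\,v(\alpha-\beta)=2+v(\alpha+\beta) \geq 2-1/p>0.$$
It follows that $\alpha+\beta=2\alpha-(\alpha-\beta)$ has valuation exactly $-1/p$. Therefore
\begin{equation} \label{Ediff}
v(\alpha-\beta)=\frac{2-1/p}{p-1}=\frac1p+\frac1{p-1}.
\end{equation}
This number has denominator $p(p-1)$ in lowest terms, and (F1) applies.
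\end{proof}

\section{$A_{p+2}$-Galois covers of the affine line}

\begin{notation}
For $t \in K^*$, let $f_t \in K[x][y]$ be the polynomial $g$ with
$$a=t(x-1), \qquad b=t^{-1}(x+1), \qquad c=x^2.$$
These formulas parametrize the tangent line to $ab+1=0$ at $(-t,t^{-1})$.
\end{notation}

\begin{lemma} \label{Lram}
The splitting field of $f_t$ over $K(x)$ defines a cover of the affine line whose inertia groups above $\infty$ have order divisible by $p(p-1)$.
\end{lemma}

\begin{proof}
At a finite point, $a$ and $b$ are regular and $c$ has even valuation. At $\infty$, both $a$ and $b$ have simple poles. Now apply Lemmas \ref{Lfinite} and \ref{Linfty}.
\end{proof}

\begin{lemma} \label{Lgeneric}
Let $t$ be transcendental over $k$ and let $K=\overline{k(t)}$. Then the Galois group $G$ of $f_t$ over $K(x)$ contains $A_n$.
\end{lemma}

\begin{proof}
Consider the fields $k(a,b) \subset k(t,x) \subset K(x)$. The first extension has degree at most $2$, since $x^2=ab+1$ and $t=a/(x-1)$. In particular, $a$ and $b$ are algebraically independent over $k$.

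Let $\Gamma \supset G$ be the Galois group of $f_t=g$ over $k(a,b)$. As a polynomial in $a$, $g$ is linear with coprime coefficients $y^p+b$ and $y^2(y^p+b)+1$. So $g$ is irreducible by Gauss's Lemma, and $\Gamma$ is transitive. Since $b=(c-1)/a$, the field $k(a,b)$ embeds in $\overline{k(a)}((c))$, and Lemma \ref{Lfinite} with $z=c$ gives a transposition in $\Gamma$. By Lemma \ref{Lram}, $p$ divides $|G|$. Thus $\Gamma=S_n$ by Lemma \ref{Lsym}.

The Galois group over $k(t,x)$ has index at most $2$ in $\Gamma$, so it is $A_n$ or $S_n$. It contains $G$ as a normal subgroup, because $K(x)/k(t,x)$ is a normal extension. Since $G \neq 1$ and $n \geq 5$, we conclude that $G \supset A_n$.
\end{proof}

\begin{theorem} \label{Tcover}
For some $t_0 \in k^*$, the splitting field of $f_{t_0}$ over $k(x)$ defines an $A_n$-Galois cover of the affine line with inertia group $N$.
\end{theorem}

\begin{proof}
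Take $t$ and $K$ as in Lemma \ref{Lgeneric}, and let $\alpha_1,\dots,\alpha_n$ be the roots of $f_t$. As $k$ is infinite, some $k$-linear combination $\theta$ of the $\alpha_i$ generates the splitting field over $K(x)$. Since $\theta$ is integral over $K[x]$, its minimal polynomial is an irreducible $P \in K[x,w]$, monic in $w$ of degree at least $n!/2$.

Choose $R$ as in (F4), and enlarge it to contain $t$ and $t^{-1}$. By the Nullstellensatz there is a $k$-algebra homomorphism $\rho:R \to k$. Let $t_0=\rho(t) \in k^*$. By integrality, the induced map $R[x] \to k[x]$ extends to a homomorphism $R[x][\alpha_1,\dots,\alpha_n] \to \overline{k(x)}$. This sends the $\alpha_i$ to the roots of $f_{t_0}$, and $\theta$ to a root of the irreducible polynomial $\rho(P)$. Hence the splitting field of $f_{t_0}$ over $k(x)$ has degree at least $n!/2$, and its group is $A_n$ or $S_n$.

By Lemma \ref{Lram} and (F3), the group is $A_n$. By Lemma \ref{Lram}, (F1) and Lemma \ref{Lnorm}, the inertia groups above $\infty$ are the conjugates of $N_{p-1}=N$.
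\end{proof}

\section{Applications}

\subsection{The Inertia Conjecture for $A_{p+2}$} \label{Sproof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The inertia groups above $\infty$ of a Galois cover form a full conjugacy class. So by Lemma \ref{Lnorm} it is enough to realize $N_m$ for each divisor $m$ of $p-1$.

Let $r=(p-1)/m$ and substitute $x=u^r$ in the polynomial $f_{t_0}$ of Theorem \ref{Tcover}. The Galois group over $k(u)$ is a normal subgroup of $A_n$ with cyclic quotient, so it is $A_n$. The new cover is unramified at finite points by Lemma \ref{Lfinite}, since $c=u^{2r}$. The splitting field of $f_{t_0}$ over $k((1/x))$ has group $N$. The fixed field of $N_m$ has degree $r$ over $k((1/x))$, so it equals $k((1/u))$ by (F2). Thus $N_m$ is an inertia group above $u=\infty$.
\end{proof}

\subsection{Upper jumps} \label{Sjumps}

Let $L/k((z))$ be Galois of degree $pm$ with $p \nmid m$. Let $\gamma$ be an automorphism of order $p$ and $\pi$ a uniformizer of $L$. The {\it upper jump} of the ramification filtration is $\sigma=p\,v(\gamma(\pi)/\pi-1)>0$ \cite[IV]{Serre}. If $\alpha \in L$ has valuation $j/p$ for an integer $j$ prime to $p$, then $\alpha=\pi^{jm}$ for a suitable $\pi$, and so
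\begin{equation} \label{Ejump}
\sigma=p\,v(\gamma(\alpha)/\alpha-1).
\end{equation}

We use the following patching theorem of Pries \cite{Pries}, in the same way as \cite{MP}. Suppose $p^2 \nmid |G|$ and $\sigma$ is the upper jump of a $G$-Galois cover of the affine line. Then so is $\sigma+i$, for every integer $i \geq 0$ such that the numerator of $\sigma+i$ is prime to $p$.

\begin{corollary}
Suppose that $s=2$, or that $3 \leq s<p$ and $\gcd(p-1,s+1)=1$. Consider the rational numbers $\sigma>1$ with numerator prime to $p$ and denominator dividing $p-1$. With finitely many exceptions, each is the upper jump of an $A_{p+s}$-Galois cover of the affine line.
\end{corollary}

\begin{proof}
We first find one cover whose upper jump $\sigma_0$ has denominator exactly $p-1$. For $s=2$, take the cover of Theorem \ref{Tcover}. Equations \eqref{Ediff} and \eqref{Ejump} give $\sigma_0=3+1/(p-1)$.

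For $s \geq 3$, follow \cite{MP} and take Abhyankar's polynomial $y^s(y^p-x)+1$. It equals $1$ wherever its derivative $sy^{s-1}(y^p-x)$ vanishes, so it defines a cover of the affine line. It is irreducible, being linear in $x$ with coprime coefficients. Its Newton polygon at $\infty$ shows that it has a root $\alpha$ of valuation $-1/p$. So its Galois group contains a $p$-cycle, and is primitive because $p>(p+s)/2$. By Jordan's theorem \cite[Thm.\ 13.9]{Wie}, a primitive group containing a cycle of prime length with at least three fixed points is alternating or symmetric. By (F3), the group is $A_{p+s}$. For $\beta=\gamma(\alpha)$ we have
$$\alpha^p(\beta/\alpha-1)^p=\alpha^{-s}-\beta^{-s}=\beta^{-s}\big((\beta/\alpha)^s-1\big).$$
Taking valuations gives $\sigma_0-1=(s+\sigma_0)/p$. So $\sigma_0=(p+s)/(p-1)$, which is in lowest terms.

In both cases, the substitution $x=u^r$ with $1 \leq r \leq p-1$ preserves the Galois group and multiplies the normalized valuation by $r$. By \eqref{Ejump} it gives a cover of the affine line with upper jump $r\sigma_0$. These numbers represent every class of $\frac{1}{p-1}\ZZ$ modulo $\ZZ$, so the patching theorem finishes the proof.
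\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab57} S. S. Abhyankar, Coverings of algebraic curves, {\it Amer. J. Math.} 79 (1957), 825--856.

\bibitem{Ab92} S. S. Abhyankar, Galois theory on the line in nonzero characteristic, {\it Bull. Amer. Math. Soc.} 27 (1992), 68--133.

\bibitem{Ab01} S. S. Abhyankar, Resolution of singularities and modular Galois theory, {\it Bull. Amer. Math. Soc.} 38 (2001), 131--169.

\bibitem{BP} I. Bouw and R. Pries, Rigidity, reduction, and ramification, {\it Math. Ann.} 326 (2003), 803--824.

\bibitem{Das} S. Das, On the Inertia Conjecture and its generalizations, arXiv:2002.04934.

\bibitem{DK} S. Das and M. Kumar, On the Inertia Conjecture for alternating group covers, arXiv:1711.07756.

\bibitem{FJ} M. Fried and M. Jarden, {\it Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Har} D. Harbater, Abhyankar's conjecture on Galois groups over curves, {\it Invent. Math.} 117 (1994), 1--25.

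\bibitem{HOPS} D. Harbater, A. Obus, R. Pries and K. Stevenson, Abhyankar's conjectures in Galois theory: current status and future directions, arXiv:1408.0859.

\bibitem{Jones} G. A. Jones, Primitive permutation groups containing a cycle, {\it Bull. Aust. Math. Soc.} 89 (2014), 159--165.

\bibitem{MP} J. Muskat and R. Pries, Alternating group covers of the affine line, arXiv:0908.2140.

\bibitem{Pries} R. Pries, Conductors of wildly ramified covers, III, {\it Pacific J. Math.} 211 (2003), 163--182.

\bibitem{Ray} M. Raynaud, Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar, {\it Invent. Math.} 116 (1994), 425--462.

\bibitem{Serre} J.-P. Serre, {\it Local Fields}, Springer, 1979.

\bibitem{Wie} H. Wielandt, {\it Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
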